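\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Var}{Var}
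\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\ESD}{ESD}

\title[The hard edge without concentration]{Hard-edge universality without concentration:\\ subspace stability and Tyler scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the sample covariance of $p+a$ independent copies of
$x\in\R^p$, with $a\ge0$ fixed. Suppose that the one-dimensional marginals
of the direction of $x$ are nondegenerate and bounded in $L^r$ for some
$r>4$, and that $p/|x|^2$ is uniformly integrable. We prove that the
smallest eigenvalues of $S$ have the Gaussian hard-edge limit as soon as
every subspace of proportional dimension carries less than its share of the
probability, with a uniform margin. Neither quadratic forms nor the norm
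need concentrate. The law of $x$ enters through a single scale, computed
from Tyler's scatter matrix. For isotropic vectors in this class, Edelman's
law with its usual normalization holds if and only if $|x|^2/p\to1$.
For symmetric vectors, the eigenvalues of the square data matrix near the
origin have real Ginibre statistics. The conclusions fail at $r=4$, and
they fail if the margin is removed. The proof shows that concentration is
created, scale by scale, in the orthogonal complement of the sample.
\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

Take $N$ independent samples $x_1,\dots,x_N$ of a vector $x\in\R^p$, and put
\[
 S=\frac1N\sum_{j=1}^Nx_jx_j^{\mathsf T},\qquad R=\frac{|x|^2}p.
\]
For dependent coordinates, the spectral theory of $S$ has been built on
concentration of quadratic forms \cite{BZ,PP,Ya}. Xie \cite{Xie} studies
its radial version (RQC):
\begin{equation}\label{eq:RQC}
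 \sup_{\|A\|\le1}\Pp\big(|x^{\mathsf T}Ax-R\Tr A|>\eps p\big)\to0
 \qquad(\eps>0).
\end{equation}
When $R\Rightarrow\nu$, this condition is equivalent to the radial
Marchenko--Pastur limit for all projections of one proportional rank
\cite[Theorem~2.3 and Proposition~3.2]{Xie}. That is a statement about
global spectra, and \cite[Section~12]{Xie} points out that local statements
need further input. In the local laws of \cite{FMPW,MM}, the further input
is concentration of $x^{\mathsf T}Ax$ at the optimal scale $\|A\|_F$.

\subsection{The microscopic question}

Let $N=p+a$. The smallest eigenvalues of $S$ are then of order $p^{-2}$.
Their Gaussian limit is due to Edelman \cite{Ed} for the first eigenvalue
at $a=0$; see \cite{RR} for the joint law. Tao and Vu \cite{TV} extended
it to independent entries with many moments. Which properties of $x$ does
this limit really require?

One might expect a quantitative strengthening of \eqref{eq:RQC}. We show
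that no form of \eqref{eq:RQC} is needed. There is an elementary
obstruction: if a subspace $E$ has probability appreciably larger than
$\dim E/p$, it receives too many samples and $S$ is singular.
Theorem~\ref{thm:main} says that, for vectors with regular one-dimensional
marginals, staying uniformly away from this obstruction is enough:
\[
 \sigma_p\,p^2\lambda_i(S)\Rightarrow\Lambda_i,\qquad
 \sigma_p=\E\,\frac{\Tr T^{-1}}{x^{\mathsf T}T^{-1}x}.
\]
Here $(\Lambda_i)$ is the Gaussian hard edge and $T$ is Tyler's scatter
matrix of $x$. In particular, the theorem applies whenever the marginals of
the direction have bounded densities and bounded moments of order
$r>4$. These are conditions on one-dimensional marginals alone.
Under (RQC) the scale tends to $\int t^{-1}\nu(\dd t)$.

\subsection{Normal spaces and self-improvement}

Reveal the samples one at a time, and let $V_k$ be the orthogonal
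complement of the first $p-k$. As in \cite{TV}, the hard edge is determined
by projections of further samples onto $V_k$ for large fixed $k$. With
independent coordinates these projections are Gaussian by the central limit
theorem. Here there are no coordinates to sum over, and the randomness of
$V_k$ has to do the work.

After Tyler's normalization, the normalized variance $\omega$ of quadratic
forms is at most one. The subspace condition gives $\omega\le1-\gamma$.
We show that this gap widens as the dimension falls, so quadratic forms
concentrate on $V_k$ for $k\ll p$ even if they do not on $\R^p$.
From that point the fourth cumulant contracts. Each new hyperplane then acts
on nonnegative polynomials like a uniformly random one, up to a summable
\emph{relative} error. Since the errors are relative, they can be carried
from dimension $p$ down to a fixed dimension. The outcome,
Theorem~\ref{thm:normal}, is that the normal space is dominated by a
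uniformly random direction on all nonnegative polynomials of fixed degree.

\subsection{Context and organization}

The statements are in Section~\ref{sec:main}. Section~\ref{sec:tyler}
constructs the normalization and proves the gap.
Sections~\ref{sec:step} and~\ref{sec:normal} treat one hyperplane and then
the whole chain. Sections~\ref{sec:edge} and~\ref{sec:origin} deduce the
two spectral limits. Examples, limitations and the comparison with earlier
work follow in Sections~\ref{sec:examples}--\ref{sec:related}.

\section{Main statements}\label{sec:main}

\subsection{Setting and notation}

Limits are taken as $p\to\infty$, with $N=p+a$ and $a\ge0$ a fixed integer.
The law of $x$ depends on $p$, and $x\ne0$ almost surely. Put
$u=x/\sqrt R$, so that $|u|^2=p$. Eigenvalues $\lambda_i$ are listed
increasingly. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$
for the operator, Frobenius and trace norms, and $\|\cdot\|_q$ for the
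$L^q$ norm of a random variable. The mean of $F$ over the unit sphere of a
subspace $V$ is $\av_VF$. Constants $c,C$ depend only on the constants in
the hypotheses, unless a subscript indicates more.

If $G$ is a $(k+a)\times k$ standard Gaussian matrix, then, as
$k\to\infty$,
\begin{equation}\label{eq:gauss}
 \big(k\lambda_i(G^{\mathsf T}G)\big)_{i\ge1}\Rightarrow(\Lambda_i)_{i\ge1}
\end{equation}
in finite-dimensional distributions, with $0<\Lambda_i<\infty$ \cite{RR}.
For $a=0$ one has Edelman's law
$\Pp(\Lambda_1\le t)=1-e^{-t/2-\sqrt t}$ \cite{Ed}.

\begin{definition}
We use three conditions.
\begin{enumerate}
\item[(M)] \emph{Regular marginals.} There are $r>4$ and $L\ge1$ such that
$\|\ip u\theta\|_2\ge1/L$ and $\|\ip u\theta\|_r\le L$ for all $p$ and all
unit vectors $\theta$.
\item[(S)] \emph{Subspace stability.} For every $\alpha\in(0,1/2)$ there is
$\delta>0$ such that, for large $p$ and every subspace $E$ with
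$\alpha\le\dim E/p\le1-\alpha$,
\[
 \Pp\big(\dist(u,E)\le\delta\sqrt p\big)\le\frac{\dim E}p-\delta.
\]
\item[(R)] \emph{Inverse radius.} The variables $1/R$ are uniformly
integrable, and $\inf_p\E[1/R]>0$.
\end{enumerate}
\end{definition}

The radius may be coupled to the direction in any way, and no positive
moment of $R$ is assumed. We take $r\le6$ without loss of generality.

\subsection{The scale}

Tyler's matrix \cite{Ty} is the positive definite solution of
\begin{equation}\label{eq:tyler}
 T=\E\frac{xx^{\mathsf T}}{\widetilde R},\qquad
 \widetilde R=\frac{x^{\mathsf T}T^{-1}x}p,\qquad \Tr T^{-1}=p.
\end{equation}
It depends only on the law of $u$. Put
\[
 y=\frac{T^{-1/2}x}{\sqrt{\widetilde R}},\qquad
 \zeta=\frac1{\widetilde R},\qquad \sigma_p=\E\zeta.
\]
Then $|y|^2=p$ and $\E yy^{\mathsf T}=I$.

\begin{proposition}\label{prop:tyler}
Assume {\rm(M)} and {\rm(S)}. For large $p$, equation \eqref{eq:tyler} has
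a unique solution, and $cI\le T\le CI$. The vector $y$ satisfies {\rm(M)}
with a new constant $L$. There is $\gamma\in(0,1/2]$, independent of $p$,
such that
\begin{equation}\label{eq:gap}
 \Var(y^{\mathsf T}Ay)\le(1-\gamma)\,p\,\|A\|_F^2
 \qquad\text{for all symmetric }A.
\end{equation}
\end{proposition}

In particular $\widetilde R/R$ is bounded above and below. Under (R), the
variables $\zeta$ are uniformly integrable and $c\le\sigma_p\le C$.

\subsection{The hard-edge theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(M)}, {\rm(S)} and {\rm(R)}. Then $S$ is invertible with
probability tending to one, and
\[
 \big(\sigma_p\,p^2\lambda_i(S)\big)_{i\ge1}\Rightarrow(\Lambda_i)_{i\ge1}
\]
in finite-dimensional distributions.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume {\rm(M)} and {\rm(R)}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\lim_{t\downarrow0}\limsup_p\sup_{|\theta|=1}
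\Pp(|\ip u\theta|\le t)=0$, then {\rm(S)} holds.
\item If $R\Rightarrow\nu$ and \eqref{eq:RQC} holds, then {\rm(S)} holds
and $\sigma_p\to\int t^{-1}\nu(\dd t)$.
\item If {\rm(S)} holds and $\E xx^{\mathsf T}=I$, then $\sigma_p\ge1$.
Moreover $p^2\lambda_1(S)\Rightarrow\Lambda_1$ if and only if $R\to1$ in
probability.
\end{enumerate}
\end{corollary}

By (b) and \cite[Theorem~2.3]{Xie}, under (M) and (R) the global radial
laws at one projection rank already force the microscopic law. By (c), the
Gaussian is asymptotically the best conditioned isotropic ensemble in the
class.

\subsection{Eigenvalues near the origin}

\begin{theorem}\label{thm:origin}
Assume {\rm(M)}, {\rm(S)}, {\rm(R)} and $x\overset d=-x$. Let $X$ be the
$p\times p$ matrix with rows $x_1,\dots,x_p$. The eigenvalues of
$\sqrt{\sigma_p}\,X$, as a point process on $\mathbb C$ with the vague
topology, converge in law to the same limit as the eigenvalues of a
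$p\times p$ matrix of independent real standard Gaussians.
\end{theorem}

The limit is the real Ginibre process at the origin \cite{BS}.

\subsection{The normal space}

Both limits rest on the following comparison.

\begin{theorem}\label{thm:normal}
Assume {\rm(M)} and {\rm(S)}. Fix $k\ge1$ and $\eps>0$, and let $V$ be the
orthogonal complement of $p-k$ independent copies of $y$. There are events
$\cG_p$ with $\liminf_p\Pp(\cG_p)\ge1-\eps$ such that
\[
 \E\Big[\1_{\cG_p}\max_{\theta\in V,\,|\theta|=1}F(\theta)\Big]
 \le C_{d,k,\eps}\,\av_{\R^p}F
\]
for every nonnegative homogeneous polynomial $F$ of degree $d$.
\end{theorem}

The following symbols recur in the proofs.
\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning and location\\
\midrule
$\Phi$ & Covariance operator of quadratic forms, Section~\ref{sec:tyler}.\\
$\rho,\ v,\ \omega,\ s$ & Projected energy and three defects, \eqref{eq:defects}.\\
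$\cA_k,\ \cB_k$ & Survival events of the chain, Section~\ref{sec:normal}.\\
$w_j,\ \xi_j$ & Dual basis and its augmented form, Section~\ref{sec:edge}.\\
\bottomrule
\end{tabular}
\end{center}

\section{From subspace stability to a spectral gap}\label{sec:tyler}

This section proves Proposition~\ref{prop:tyler}.

\subsection{Existence}

We use the following classical result \cite{Ty,DT}. If
$\Pp(u\in E)<\dim E/p$ for every subspace $\{0\}\ne E\ne\R^p$, then the
first equation of \eqref{eq:tyler} has a positive definite solution, unique
up to a scalar.

Minkowski's inequality gives $\||P_Eu|^2\|_{r/2}\le L^2\dim E$, so
\begin{equation}\label{eq:small}
 \Pp(|P_Eu|^2\ge p/2)\le(2L^2\dim E/p)^{r/2}.
\end{equation}
This verifies the criterion when $\dim E/p$ is below a small constant.
For a unit vector $\theta\perp E$, Cauchy--Schwarz gives
$\Pp(\ip u\theta\ne0)\ge L^{-8}$. This verifies it when
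$\dim E/p>1-L^{-8}$. Condition (S) covers the remaining dimensions.

\subsection{The condition number}

Put $Z=u^{\mathsf T}T^{-1}u/p$. Then $T=\E[uu^{\mathsf T}/Z]$ and
$1/Z\le\|T\|$. Let $\vartheta=1/(4L^8)$. An event of probability at most
$\vartheta$ contributes at most $1/(2L^2)$ to $\E\ip u\theta^2$ when
$|\theta|=1$. Choose quantiles $t_-\le t_+$ with
\[
 \Pp(Z<t_-)\le\vartheta\le\Pp(Z\le t_-),\qquad
 \Pp(Z>t_+)\le\vartheta\le\Pp(Z\ge t_+).
\]
Splitting the expectation at these quantiles gives
\[
 \lambda_1(T)\ge\frac1{2L^2t_+},\qquad
 \|T\|\le\frac{L^2}{t_-}+\frac{\|T\|}2.
\]
It therefore suffices to bound $t_+/t_-$.

Suppose $t_+/t_-\ge M^M$ for a large integer $M$. Some interval
$(t,Mt)\subset(t_-,t_+)$ then has $Z$-probability at most $1/M$, and
$\pi:=\Pp(Z\le t)$ lies in $[\vartheta,1-\vartheta]$. Let $E$ be the
spectral subspace of $T^{-1}$ for the eigenvalues at most $t\sqrt M$.
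On $\{Z\le t\}$ we have $\dist(u,E)^2\le p/\sqrt M$. Tyler's equation gives
\[
 \frac{\dim E}p=\E\frac{u^{\mathsf T}P_ET^{-1}u}{pZ}
 \le\pi+\frac1M+\frac1{\sqrt M},
\]
because the integrand is at most $1$, and at most $M^{-1/2}$ on
$\{Z\ge Mt\}$. For large $M$, this bound and \eqref{eq:small} place
$\dim E/p$ in $[\alpha,1-\alpha]$ with $\alpha=\vartheta/(2L^2)$. Let
$\delta$ be given by (S). Once $M^{-1/4}\le\delta$, we obtain
$\pi\le\pi+2M^{-1/2}-\delta$. This is false for a large constant $M$.

Thus $T$ has bounded condition number, and the normalization gives
$cI\le T\le CI$. Since $y=T^{-1/2}u/\sqrt Z$, both (M) and (S) pass to $y$
with new constants. From now on $L$ denotes the constant for $y$.

\subsection{The gap}

Define a positive semidefinite operator $\Phi$ on symmetric matrices by
\[
 \ip A{\Phi B}=p^{-1}\Cov(y^{\mathsf T}Ay,y^{\mathsf T}By).
\]
Then $\Phi I=0$. Also $\|\Phi\|\le1$, since
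$(y^{\mathsf T}Ay)^2\le p|Ay|^2$. Testing against
$\theta\theta^{\mathsf T}$ gives
\begin{equation}\label{eq:Phiop}
 \|\Phi A\|\le L^2p^{-1/2}\|A\|_F.
\end{equation}
Let $m_y$ be the spectral measure of $A$ in the unit vector $y/\sqrt p$.
Then $\E m_y=\ESD(A)$, and for traceless $A$,
\begin{equation}\label{eq:dirichlet}
 \E\Var(m_y)=p^{-1}\ip A{(\mathrm{Id}-\Phi)A}.
\end{equation}

Suppose the top eigenvalue of $\Phi$ is $1-\gamma_p\ge1/2$, and let $A$ be
an eigenmatrix with $\|A\|_F^2=p$. It is traceless, and $\|A\|\le2L^2$ by
\eqref{eq:Phiop}. So $\ESD(A)$ has mean zero, variance one and bounded
support. For some $c=c(L)$ it therefore gives mass at least $c$ to each of
$(-\infty,-c)$ and $(c,\infty)$. Moreover
\[
 \int_\R m_y((-\infty,t])\,m_y((t,\infty))\dd t\le\sqrt{\Var(m_y)}.
\]
By \eqref{eq:dirichlet}, there is $t\in[-c,c]$ such that
$f=m_y((-\infty,t])$ satisfies $\E f(1-f)\le\sqrt{\gamma_p}/(2c)$.
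Here $f=|P_Ey|^2/p$ for a spectral subspace $E$, and
$\E f=\dim E/p\in[c,1-c]$. Condition (S) for $y$ yields
\[
 \E f\le\Pp(1-f\le\delta^2)+\delta^{-2}\E f(1-f)
 \le\E f-\delta+\frac{\sqrt{\gamma_p}}{2c\delta^2}.
\]
Hence $\gamma_p\ge4c^2\delta^6$, which proves \eqref{eq:gap}.\qed

\section{Intersecting with one sample hyperplane}\label{sec:step}

Let $V$ be a deterministic subspace of dimension $k\ge2$, with orthogonal
projection $P$. Let $\kappa$ be the symmetric $4$-tensor on $V$ defined by
$\kappa(\theta^{\otimes4})=\E\ip y\theta^4-3|\theta|^4$. Put
$\rho=\rho(y)=|Py|^2/k$, so that $\E\rho=1$, and define
\begin{equation}\label{eq:defects}
 v=\Var\rho,\qquad
 \omega=\sup_{\substack{A=A^{\mathsf T}=PAP\\ \|A\|_F=1}}
        \frac{\Var(y^{\mathsf T}Ay)}k,\qquad
 s=\frac{\|\kappa\|_F}k.
\end{equation}
If $y'$ is an independent copy of $y$, then (M) gives
\begin{equation}\label{eq:moments}
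 \|y^{\mathsf T}Ay\|_{r/2}\le L^2\|A\|_{\rm tr},\qquad
 \|\ip{Py}{Py'}\|_r\le L^2\sqrt k.
\end{equation}
We have $\Var(y^{\mathsf T}Ay)=\kappa(A,A)+2\|A\|_F^2$ for symmetric
$A=PAP$, and $\|\E(Py)^{\otimes4}\|_F^2=\E\ip{Py}{Py'}^4$. Consequently
\begin{equation}\label{eq:order}
 v\le\omega\le s+2/k\le C.
\end{equation}

Let $h=\1_{\{|\rho-1|\le1/2\}}$. Let $\mu$ be the subprobability law of
$e=Py/|Py|$ on $\{h=1\}$, and write $V'=V\cap e^\perp$. Put
$\beta=(r-4)/r\le1/3$. For $j=1,2$ we have
$|h/\rho^j-1|\le\min(3,C|\rho-1|)$, so
\begin{equation}\label{eq:weights}
 \|h/\rho^j-1\|_2\le C\sqrt v,\qquad
 \|h/\rho^j-1\|_{1/\beta}\le Cv^\beta.
\end{equation}
By Cauchy--Schwarz, every unit vector $w\in\R^p$ satisfies
\begin{equation}\label{eq:isotropy}
 \big|\E[h\ip yw^2/\rho]-1\big|\le C\sqrt v.
\end{equation}
In particular $\int ee^{\mathsf T}\dd\mu\ge(1-C\sqrt v)P/k$.

\subsection{Three drift inequalities}

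For a symmetric matrix $A$ on $\R^p$, put
\[
 b_V(A)=\min_{t\in\R}\|P(A-tI)P\|_F^2.
\]

\begin{lemma}\label{lem:drift}
With the notation above,
\begin{align}
 \int v(V')\dd\mu&\le\Big(1+\frac{C\sqrt\omega}k\Big)v+\frac C{k^2},
 \label{eq:dv}\\
 \int s(V')^2\dd\mu&\le\Big(1-\frac{2-C\sqrt\omega}k\Big)s^2
      +\frac{Cv}k+\frac C{k^2},\label{eq:ds}\\
 \int\big(b_{V'}(A)-b_V(A)\big)\dd\mu
 &\le-\frac{2-\omega-Cv^\beta}k\,b_V(A).\label{eq:db}
\end{align}
Moreover $0\le b_V(A)-b_{V'}(A)\le8\|A\|^2$.
\end{lemma}

\begin{proof}
Let $B=\E[(|Py|^2-k)Pyy^{\mathsf T}P]$. Then $\Tr B=k^2v$. The identity
$\|B\|_F^2=\Cov(|Py|^2,y^{\mathsf T}By)$ gives
$\|B\|_F\le k\sqrt v\sqrt{k\omega}$.

\emph{The energy variance.} We have
$(k-1)^2v(V')=k^2v-2e^{\mathsf T}Be+\Var\ip ye^2$, and the last term is at
most $L^4$. By \eqref{eq:weights},
\[
 \int e^{\mathsf T}Be\dd\mu
 =\frac{\Tr B\;\E[h/\rho]+\Cov(y^{\mathsf T}By,h/\rho)}k
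 \ge kv(1-C\sqrt v-C\omega).
\]
Now use \eqref{eq:order} and $k(k-2)\le(k-1)^2$ to get \eqref{eq:dv}.

\emph{The fourth cumulant.} Expand $\kappa$ in an orthonormal basis
containing $e$. Bonferroni's inequality gives
\[
 \|\kappa|_{V'}\|_F^2\le\|\kappa\|_F^2
 -4\|\kappa(e,\cdot,\cdot,\cdot)\|_F^2+6\|\kappa(e,e,\cdot,\cdot)\|_F^2.
\]
By \eqref{eq:isotropy},
$\int\|\kappa(e,\cdot,\cdot,\cdot)\|_F^2\dd\mu
\ge(1-C\sqrt v)\|\kappa\|_F^2/k$.
Each entry of $\kappa(Py,Py,\cdot,\cdot)$ is a quadratic form in $y$, and
the mean of this matrix is $B-2P$. Summing the variances of the entries gives
\[
 \int\|\kappa(e,e,\cdot,\cdot)\|_F^2\dd\mu
 \le\frac4{k^2}\big(\|B-2P\|_F^2+k\omega\|\kappa\|_F^2\big)
 \le C\Big(kv+\frac1k+\frac\omega k\|\kappa\|_F^2\Big).
\]
Dividing by $(k-1)^2$ and using \eqref{eq:order} proves \eqref{eq:ds}.

\emph{A fixed matrix.} Let $A_0$ be the traceless part of $PAP$ on $V$,
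and put $b=b_V(A)=\|A_0\|_F^2$. Then
\[
 b_{V'}(A)\le b-2|A_0e|^2+(e^{\mathsf T}A_0e)^2,\qquad
 \int|A_0e|^2\dd\mu\ge(1-C\sqrt v)\frac bk.
\]
Since $\|A_0\|_{\rm tr}^2\le kb$, H\"older's inequality with
\eqref{eq:moments} and \eqref{eq:weights} gives
\[
 \int(e^{\mathsf T}A_0e)^2\dd\mu
 =\frac{\E[(y^{\mathsf T}A_0y)^2h/\rho^2]}{k^2}
 \le(\omega+Cv^\beta)\frac bk.
\]
This proves \eqref{eq:db}. Finally, compression decreases the Frobenius
norm. The optimal $t$ for $V'$ has $|t|\le\|A\|$, and using it for $V$
adds at most $2\|A-tI\|^2\le8\|A\|^2$.
\end{proof}

\subsection{A relative bound for polynomials}

Define the loss
\[
 \ell(V)=\frac{\sqrt{k\omega v}+s+v^\beta}k+k^{-r/4}.
\]

\begin{lemma}\label{lem:average}
If $F\ge0$ is a homogeneous polynomial of degree $d$, then
\[
 \int\av_{V'}F\dd\mu\le\big(1+C_d\,\ell(V)\big)\av_VF.
\]
\end{lemma}

\begin{proof}
We may assume that $d$ is even. On the unit sphere of $V$, write
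$F=\av_VF+\sum_nF_n$, summed over even $n$ with $2\le n\le d$. Here
$F_n(\theta)=H_n(\theta^{\otimes n})$ with $H_n$ symmetric and traceless.
The formula for spherical moments gives
\begin{align*}
 \av_VF_n^2&=\frac{n!\,\|H_n\|_F^2}{k(k+2)\cdots(k+2n-2)},\\
 \av_{V'}F_n&=\frac{(-1)^{n/2}(n-1)!!\;H_n(e^{\otimes n})}
                   {(k-1)(k+1)\cdots(k+n-3)}.
\end{align*}
For the second identity, the $n$th moment tensor on $V'$ is a symmetrized
power of $P-ee^{\mathsf T}$, and every term containing $P$ is killed by
$H_n$.

The $L^1$ and $L^2$ norms of Gaussian polynomials of degree $d$ are
equivalent, with a constant depending only on $d$ \cite[Chapter~5]{Ja}.
By homogeneity and $F\ge0$, this gives
$(\av_VF_n^2)^{1/2}\le(\av_VF^2)^{1/2}\le C_d\av_VF$. It thus suffices to
show that $|\int H(e^{\otimes n})\dd\mu|\le C\ell(V)$ whenever $H$ is
traceless and $\|H\|_F=1$.

For $n=2$, the integral is $k^{-1}\E[y^{\mathsf T}Hy\,(h/\rho-1)]$. Its
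modulus is at most $C\sqrt{k\omega v}/k$.

For $n=4$, put $\varphi=h/\rho^2-1$. The integral is
$k^{-2}\ip H{\kappa+\E[\varphi(Py)^{\otimes4}]}$. By H\"older's inequality,
\[
 \|\E[\varphi(Py)^{\otimes4}]\|_F^2
 =\E[\varphi(y)\varphi(y')\ip{Py}{Py'}^4]\le Cv^{2\beta}k^2.
\]
So the modulus is at most $(s+Cv^\beta)/k$.

For $n\ge6\ge r$, \eqref{eq:moments} gives
\[
 \Big\|\int e^{\otimes n}\dd\mu\Big\|_F^2
 \le\iint|\ip e{e'}|^r\dd\mu\dd\mu\le Ck^{-r/2}.\qedhere
\]
\end{proof}

\section{The chain of normal spaces}\label{sec:normal}

Reveal the samples in the order $x_p,x_{p-1},\dots,x_1$, and put
\[
 \cF_k=\sigma(x_{k+1},\dots,x_p),\qquad
 V_k=\{y_{k+1},\dots,y_p\}^\perp.
\]
A subscript $k$ on $P,\rho,h,v,\omega,s,\ell,b$ refers to $V_k$.

Fix $\eps_0\in(0,1)$ so small that $C\sqrt{\eps_0}\le1/4$ for the constants
in \eqref{eq:dv} and \eqref{eq:ds}. Put $\eta_0=(\eps_0/2)^{4/\gamma}$.
Let $\cA_p$ be the sure event, and define successively
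\begin{align*}
 \cB_k&=\cA_k\cap\{v_k\le k^{-1/2}\}
        \cap\{\omega_k\le\eps_0\text{ or }k>\eta_0p\},\\
 \cA_{k-1}&=\cB_k\cap\{h_k(y_k)=1\}.
\end{align*}
Both $\cA_k$ and $\cB_k$ belong to $\cF_k$, and $\dim V_k=k$ on $\cA_k$.

\begin{lemma}\label{lem:means}
For $2\le k\le p$,
\[
 \E[v_k\1_{\cA_k}]\le C/k,\qquad
 \E[s_k^2\1_{\cA_k}]\le C(k/p+1/k).
\]
\end{lemma}

\begin{proof}
On $\cB_j$, the factor in \eqref{eq:dv} is at most $1+C/j$ for
$j>\eta_0p$, and at most $1+1/(4j)$ otherwise. Since $v_p=0$, iteration
gives $\E[v_k\1_{\cA_k}]\le C\sum_{j>k}(j/k)^{1/4}j^{-2}\le C/k$.

For $k>\eta_0p$ the second bound follows from $s_k\le C$. For
$j\le\eta_0p$, \eqref{eq:ds} and the first bound give
\[
 \E[s_{j-1}^2\1_{\cA_{j-1}}]\le(1-1/j)\,\E[s_j^2\1_{\cA_j}]+Cj^{-2}.
\]
Iterate this from $j=\lfloor\eta_0p\rfloor$.
\end{proof}

\subsection{The gap creates concentration}

\begin{lemma}\label{lem:window}
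Fix $\eta\in(0,\eta_0)$. With probability tending to one,
$\omega_k\le\eps_0$ at every $k\in[\eta p,\eta_0p]$ for which $\cA_k$
occurs and $v_k\le k^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\eps=\eta\min(\gamma,\eps_0)/4$. Let $\cH$ be the span of the
eigenmatrices of $\Phi$ with eigenvalue above $\eps$. The squared
Hilbert--Schmidt norm of $\Phi$ is at most $p^{-2}\E\ip y{y'}^4\le L^4$,
so $\dim\cH\le L^4/\eps^2$. By \eqref{eq:Phiop}, every $A\in\cH$ with
$\|A\|_F=1$ satisfies $\|A\|\le L^2/(\eps\sqrt p)$. Let $b_k^*$ be the
supremum of $b_k(A)$ over these matrices.

Let $A_0$ be traceless and supported on $V_k$, with $\|A_0\|_F\le1$. Its
projection onto $\cH$ has squared norm at most $b_k^*$. By \eqref{eq:gap},
$\Var(y^{\mathsf T}A_0y)\le p((1-\gamma)b_k^*+\eps)$. Adding the scalar
part gives, on $\cA_k$,
\begin{equation}\label{eq:omega-b}
 \sqrt{\omega_k}\le\Big(\frac pk\big((1-\gamma)b_k^*+\eps\big)\Big)^{1/2}
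                   +\sqrt{v_k}.
\end{equation}

Fix $A$ in the unit sphere of $\cH$, and write $b_j=b_j(A)\le1$. For
$j,k\ge\eta p$ put
\begin{gather*}
 \mathcal C_j=\cB_j\cap\{\omega_i\le1-\gamma/2\text{ for all }i\ge j\},\qquad
 \pi_k=\prod_{j=k+1}^p\Big(1-\frac{1+\gamma/4}j\Big),\\
 d_j=\1_{\mathcal C_j}\Big(\frac{b_j+h_j(y_j)(b_{j-1}-b_j)}{\pi_{j-1}}
                           -\frac{b_j}{\pi_j}\Big).
\end{gather*}
On $\mathcal C_j$ we have $v_j\le(\eta p)^{-1/2}$. So \eqref{eq:db} gives
$\E[d_j\mid\cF_j]\le0$ for large $p$. The last assertion of
Lemma~\ref{lem:drift} gives $|d_j|\le C_\eta/p$. By Doob's inequality,
$\max_{k\ge\eta p}\sum_{j>k}d_j\le p^{-1/4}$ with probability tending to
one, uniformly in $A$. On $\cA_k\cap\mathcal C_{k+1}$ this sum equals
$b_k/\pi_k-b_p$.

The function $\sqrt{b_k(\cdot)}$ is a seminorm bounded by $\|\cdot\|_F$,
and $\dim\cH$ is bounded. We may therefore apply the preceding estimate on
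arbitrarily fine nets. With probability tending to one, it follows that
\[
 b_k^*\le(k/p)^{1+\gamma/4}+o(1)\quad\text{on }\cA_k\cap\mathcal C_{k+1},
\]
simultaneously for all $k\ge\eta p$. If also $v_k\le k^{-1/2}$, then
\eqref{eq:omega-b} gives
\[
 \omega_k\le(1-\gamma)(k/p)^{\gamma/4}+\min(\gamma,\eps_0)/4+o(1).
\]
The right side is below $1-\gamma/2$, and $\omega_p\le1-\gamma$. Downward
induction on $k$ thus shows that the restriction to $\mathcal C_{k+1}$ is
automatic. For $k\le\eta_0p$ the right side is below $\eps_0$.
\end{proof}

\subsection{Survival down to a fixed dimension}

\begin{proposition}\label{prop:survival}
$\lim_{K\to\infty}\limsup_p\Pp(\cA_K^c)=0$.
\end{proposition}

\begin{proof}
We bound the three ways in which the chain can fail at a level $k>K$.
We use the following maximal inequality. If $U_k,Y_k\ge0$ are adapted and
$\E[U_{k-1}\mid\cF_k]\le U_k+Y_k$, then
\[
 t\,\Pp\Big(\max_{K\le k\le n}U_k\ge t\Big)
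 \le\E U_n+\sum_{K<k\le n}\E Y_k.
\]

\emph{The variance is too large.} Take $U_k=k^{1/2}v_k\1_{\cA_k}$ and
$n=p$. By \eqref{eq:dv} and Lemma~\ref{lem:means}, we can choose $Y_k$
with $\E Y_k\le Ck^{-3/2}$. This failure has probability at most
$CK^{-1/2}$.

\emph{The defect $\omega$ is too large.} Lemma~\ref{lem:window} handles
$k\ge\eta p$. Below that level take $U_k=s_k^2\1_{\cA_k}$ and
$n=\lfloor\eta p\rfloor$. By \eqref{eq:ds} and Lemma~\ref{lem:means}, we
can choose $Y_k$ with $\E Y_k\le Ck^{-2}$. If $K\ge4/\eps_0$, then
$\omega_k>\eps_0$ forces $s_k>\eps_0/2$. This failure has probability at
most $C(\eta+1/K)+o(1)$, and $\eta$ is arbitrary.

\emph{A sample has $h_k(y_k)=0$.} Let $y$ be a further independent copy.
Put $\varrho_j=\rho_j(y)$ and $w=P_jy/|P_jy|$, where $w$ depends on $j$.
Then $\varrho_p=1$. On $\cA_{j-1}\cap\{\varrho_j>0\}$,
\[
 \varrho_{j-1}-\varrho_j
 =\frac{\varrho_j}{j-1}\Big(1-\frac{h_j(y_j)\ip{y_j}w^2}{\rho_j(y_j)}\Big).
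\]
Let $d_j$ be the right side on the event that $\cB_j$ occurs and
$|\varrho_i-1|\le1/2$ for all $i\ge j$. Let $d_j=0$ elsewhere.
By \eqref{eq:isotropy} and (M),
\[
 |\E[d_j\mid\cF_j,y]|\le Cj^{-5/4},\qquad \|d_j\|_{r/2}\le C/j.
\]
If $\cB_k$ occurs and $|\varrho_k-1|>1/2$, then $|\sum_{j>k}d_j|>1/2$,
since the sum stops at the first exit. For large $k$ the conditional means
contribute at most $1/4$. By Burkholder's inequality, the martingale part
has $L^{r/2}$ norm at most $C(\sum_{j>k}j^{-2})^{1/2}$. As $y_k$ is
independent of $\cF_k$ and distributed as $y$,
\[
 \Pp(\cB_k\cap\{h_k(y_k)=0\})\le Ck^{-r/4}.
\]
This is summable because $r>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By \eqref{eq:order}, Lemma~\ref{lem:means} and Cauchy--Schwarz,
\[
 \E[\ell_j\1_{\cB_j}]
 \le\frac Cj\big((j/p)^{1/4}+j^{-1/4}+j^{-\beta/2}\big)+j^{-r/4}.
\]
The sum over $j\le p$ is bounded. Choose $K\ge k$ large, and then $D$
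large, so that
\[
 \cG_p=\cA_K\cap\Big\{\sum_{j>K}\ell_j\le D\Big\}
\]
has probability at least $1-\eps$ for large $p$. By
Lemma~\ref{lem:average}, the process
\[
 \1_{\cA_j}\exp\Big(-C_d\sum_{i>j}\ell_i\Big)\av_{V_j}F
\]
is a supermartingale as $j$ decreases. Hence
$\E[\1_{\cG_p}\av_{V_K}F]\le e^{C_dD}\av_{\R^p}F$. In dimension $K$, the
maximum of $F$ on the sphere is at most $C_{d,K}$ times its mean. Since
$V_k\subset V_K$, the theorem follows.
\end{proof}

\subsection{Gaussian projections}

Fix $K$. When $\dim V_K=K$, choose an $\cF_K$-measurable isometry
$O:\R^K\to V_K$.

\begin{lemma}\label{lem:clt}
Assume {\rm(M)}, {\rm(S)} and {\rm(R)}.
\begin{enumerate}[label={\rm(\alph*)}]
\item With probability tending to one, $y_1,\dots,y_p$ are linearly
independent.
\item In probability, $O^{\mathsf T}T^{-1}O\to I_K$ and
$\max_{|\theta|=1}|T^{-1/2}O\theta|_\infty\to0$.
\item Pass to a subsequence on which $\zeta\Rightarrow\zeta_\infty$.
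For finitely many samples independent of $\cF_K$, the pairs
$(\zeta,O^{\mathsf T}y)$ converge jointly to independent copies of
$(\zeta_\infty,g)$. Here $g\sim N(0,I_K)$ is independent of $\zeta_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:normal}, if $F_p\ge0$ are homogeneous of fixed degree
and $\av_{\R^p}F_p\to0$, then the maximum of $F_p$ on the unit sphere of
$V_K$ tends to zero in probability.

Fix an integer $m\ge1$ and a continuous function $0\le f\le1$. Let $g_m$ be
the $m$th standard Gaussian moment, and put
\[
 \psi(\theta)=\E[f(\zeta)\ip y\theta^m]-g_m|\theta|^m\,\E f(\zeta).
\]
This is a homogeneous polynomial, since $g_m=0$ for odd $m$. For vectors
$y,y'$ of length $\sqrt p$, Wick's formula gives
\begin{align*}
 \av_{\R^p}\ip y\theta^m&=g_m+O_m(1/p),\\
 \av_{\R^p}\ip y\theta^m\ip{y'}\theta^m
 &=g_m^2+O_m\big((1+|\ip y{y'}|)/p\big).
\end{align*}
Since $\E\ip y{y'}^2=p$, we get $\av_{\R^p}\psi^2=O_m(p^{-1/2})$. So
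$\psi\to0$ in probability, uniformly on the unit sphere of $V_K$.

Apply this to all $m$ and to a countable convergence-determining family of
functions $f$ containing $1$. By a diagonal argument, $V_K$ lies with
probability tending to one in a set of subspaces on which all these limits
hold uniformly. The method of moments and the Cram\'er--Wold device then
prove (c) conditionally on $\cF_K$, on the event $\{\dim V_K=K\}$.

A $K\times K$ Gaussian matrix is almost surely invertible. Hence the
probability that $y_1,\dots,y_p$ are dependent is at most
$\Pp(\cA_K^c)+o(1)$, for every $K$. Proposition~\ref{prop:survival} now
gives (a), and with it (c) without restriction.

For (b), use the polynomials
$(\theta^{\mathsf T}T^{-1}\theta-|\theta|^2)^2$ and
$\sum_i(T^{-1/2}\theta)_i^4$. Both have spherical mean $O(1/p)$, because
$T^{-1}$ is bounded and has trace $p$.
\end{proof}

\section{The hard edge}\label{sec:edge}

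Denote the last $a$ samples by $x_1',\dots,x_a'$. Let $w_1,\dots,w_p$ be
the basis dual to $y_1,\dots,y_p$; set $w_j=0$ if these vectors are
dependent. Define
\[
 \xi_j=\big(T^{-1/2}w_j,\ip{y_1'}{w_j},\dots,\ip{y_a'}{w_j}\big)
 \in\R^p\oplus\R^a.
\]
The pairs $(\zeta_j,\xi_j)$, $j\le p$, are exchangeable.

Let $G$ and $G'$ be the matrices with rows $O^{\mathsf T}y_j$, $j\le K$,
and $O^{\mathsf T}y_i'$, $i\le a$. Then $w_1,\dots,w_K$ are the columns of
$OG^{-1}$. By Lemma~\ref{lem:clt}, the Gram matrix of $\xi_1,\dots,\xi_K$
converges in law. It is asymptotically independent of
$\zeta_1,\dots,\zeta_K$.

\subsection{Uniform integrability of the dual basis}

On $\cA_k$, let $w_j^{(k)}$, $j>k$, be the basis dual to
$y_{k+1},\dots,y_p$ inside their span.

\begin{lemma}\label{lem:dual}
For $j>K\ge2$ and every measurable $f\ge0$,
\begin{equation}\label{eq:dual4}
 \E\big[f(x_j)|w_j^{(K)}|^4\1_{\cA_K}\big]\le CK^{-2}\,\E f(x).
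\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{eq:UI}
 \lim_{D\to\infty}\limsup_p\Pp\Big(\frac1p\sum_{j=1}^p
 (1+\zeta_j)|\xi_j|^2\1_{\{|\xi_j|\vee\zeta_j>D\}}>\eps\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
On $\cA_{k-1}$, for $j>k$,
\[
 w_k^{(k-1)}=\frac{P_ky_k}{|P_ky_k|^2},\qquad
 w_j^{(k-1)}=w_j^{(k)}-\ip{y_k}{w_j^{(k)}}w_k^{(k-1)}.
\]
The last two terms are orthogonal. With $\hat w$ the direction of
$w_j^{(k)}$, this gives
\[
 |w_j^{(k-1)}|^2=|w_j^{(k)}|^2
 \Big(1+\frac{\ip{y_k}{\hat w}^2}{k\rho_k(y_k)}\Big).
\]
By \eqref{eq:isotropy} and (M),
\[
 \E\big[|w_j^{(k-1)}|^4\1_{\cA_{k-1}}\bigm|\cF_k\big]
 \le(1+2/k+Ck^{-5/4})\,|w_j^{(k)}|^4\1_{\cA_k}.
\]
The initial value is $|w_j^{(j-1)}|^4\le4/j^2$, and the product of the
factors is at most $C(j/K)^2$. This proves \eqref{eq:dual4}.

For $j>K$, on $\cA_K$ and the event in Lemma~\ref{lem:clt}(a),
\begin{equation}\label{eq:split}
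 w_j=w_j^{(K)}-\sum_{i\le K}\ip{y_i}{w_j^{(K)}}w_i.
\end{equation}
Hence $|\xi_j|\le\Theta m_j$, where $\Theta=C+\sum_{i\le K}|\xi_i|$ and
\[
 m_j=|w_j^{(K)}|+\sum_{i\le K}|\ip{y_i}{w_j^{(K)}}|
     +\sum_{i\le a}|\ip{y_i'}{w_j^{(K)}}|.
\]
The variable $\Theta$ is tight for fixed $K$. The samples in the two sums
are independent of $\cF_K$, so \eqref{eq:dual4} and (M) give
$\E[f(x_j)m_j^4\1_{\cA_K}]\le C_K\E f(x)$.

Apply this with $f=1+\zeta$ and with $f=(1+\zeta)\1_{\{\zeta>D\}}$. Use
$m_j^2\1_{\{m_j>t\}}\le m_j^4/t^2$, $m_j^2\le1+m_j^4$, and the uniform
integrability of $\zeta$. The terms $j\le K$ contribute $O_\Pp(1/p)$.
Thus the left side of \eqref{eq:UI} is at most $\limsup_p\Pp(\cA_K^c)$.
Let $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may pass to a subsequence on which $\zeta$ converges in law. Put
\[
 M=\frac1p\sum_{j\le p}\zeta_j\xi_j\xi_j^{\mathsf T},\qquad
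 M^{(K)}=\frac1K\sum_{j\le K}\xi_j\xi_j^{\mathsf T}\quad(K\le p).
\]
By \eqref{eq:UI}, the traces of $M$ and $M^{(p)}$ are tight. Let
$0\le\chi\le1$ be continuous, equal to $1$ on $[0,D]$ and to $0$ on
$[2D,\infty)$. Put $H_j=\chi(|\xi_j|)\xi_j\xi_j^{\mathsf T}$.

\emph{Step 1: the radii average out.} Let
$\bar\zeta_j=\zeta_j\wedge D-\E(\zeta\wedge D)$. Exchangeability and
asymptotic independence give
\[
 \E\Big\|\frac1p\sum_j\bar\zeta_jH_j\Big\|_F^2
 =O_D(1/p)+\E[\bar\zeta_1\bar\zeta_2\ip{H_1}{H_2}]\to0.
\]
Remove the truncations using \eqref{eq:UI} and (R). This gives
$\|M-\sigma_pM^{(p)}\|_F\to0$ in probability.

\emph{Step 2: sampling.} Condition on $x_1',\dots,x_a'$ and on the
unordered sample $\{x_1,\dots,x_p\}$. The first $K$ indices then form a
uniform sample without replacement, so
\[
 \E\Big\|\frac1K\sum_{j\le K}H_j-\frac1p\sum_{j\le p}H_j\Big\|_F^2
 \le\frac{(2D)^4}K.
\]
The trace removed from $M^{(K)}$ by truncation has conditional mean equal
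to the trace removed from $M^{(p)}$. By \eqref{eq:UI} and the conditional
Markov inequality,
\begin{equation}\label{eq:sampling}
 \lim_{K\to\infty}\limsup_p\Pp\big(\|M^{(K)}-M^{(p)}\|_F>\eps\big)=0
 \qquad(\eps>0).
\end{equation}

\emph{Step 3: the surplus samples.} For block matrices on
$\R^p\oplus\R^a$, write $\Sch(M)=M_{11}-M_{12}M_{22}^{-1}M_{21}$, with
$\Sch(M)=M$ when $a=0$. The inverse of $\sum_{j\le p}x_jx_j^{\mathsf T}$ is
$pM_{11}$. Woodbury's identity therefore gives
\[
 p^{-1}(NS)^{-1}=\Sch\big(M+0\oplus p^{-1}\diag(\zeta_1',\dots,\zeta_a')\big).
\]

We claim that $\|(M^{(p)}_{22})^{-1}\|$ is tight when $a\ge1$. Under the
conditioning of Step~2, $M^{(a)}_{22}$ has mean $M^{(p)}_{22}$. Testing on
the lowest eigenvector of the latter, Markov's inequality gives
\[
 \Pp\big(\lambda_1(M^{(p)}_{22})\le t\big)
 \le2\,\Pp\big(\lambda_1(M^{(a)}_{22})\le2t\big).
\]
By Lemma~\ref{lem:clt}, $M^{(a)}_{22}$ converges in law to an almost surely
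invertible matrix. This proves the claim.

The map $\Sch$ is homogeneous. It is Lipschitz in operator norm, uniformly
in the dimension, where $\|M\|$ and $\|M_{22}^{-1}\|$ are bounded. Hence
\begin{equation}\label{eq:approx}
 \big\|(\sigma_ppNS)^{-1}-\Sch(M^{(K)})\big\|\to0
\end{equation}
in probability, as $p\to\infty$ and then $K\to\infty$.

\emph{Step 4: identification.} Let $K>a$, put $Q=(G^{\mathsf T}G)^{-1}$,
and let $J$ have orthonormal columns spanning $\ker G'$. Then
\[
 Q-QG'^{\mathsf T}(G'QG'^{\mathsf T})^{-1}G'Q
 =J(J^{\mathsf T}G^{\mathsf T}GJ)^{-1}J^{\mathsf T},
\]
since both sides kill the range of $G'^{\mathsf T}$ and send $Q^{-1}J$ to
$J$. Conjugating this matrix by $T^{-1/2}O$ gives $K\Sch(M^{(K)})$.

By Lemma~\ref{lem:clt}, $T^{-1/2}O$ is asymptotically an isometry, and
$G,G'$ converge to independent Gaussian matrices. In the limit, $GJ$ is a
$K\times(K-a)$ standard Gaussian matrix $W$. So the nonzero eigenvalues of
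$\Sch(M^{(K)})$ converge jointly to $1/(K\lambda_i(W^{\mathsf T}W))$.
Now let $K\to\infty$, and combine \eqref{eq:gauss}, \eqref{eq:approx} and
Weyl's inequality. Since $N/p\to1$, the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

(a) Let $\theta_1,\dots,\theta_m$ be an orthonormal basis of $E^\perp$,
with $m\ge\alpha p$. If $\dist(u,E)^2\le\alpha pt^2/2$, then at least half
of the numbers $|\ip u{\theta_i}|$ are at most $t$. This has probability at
most $2\sup_\theta\Pp(|\ip u\theta|\le t)$. For small $t$ and large $p$,
that bound is below $\alpha/2$.

(b) Since $1/R$ is tight, \eqref{eq:RQC} gives
$(u^{\mathsf T}Au-\Tr A)/p\to0$ in probability, uniformly over bounded $A$.
Taking $A=P_{E^\perp}$ proves (S). Taking $A=T^{-1}$ gives
$\widetilde R/R\to1$, and uniform integrability identifies $\lim\sigma_p$.

(c) Isotropy gives $\E\widetilde R=1$, so
$\sigma_p-1=\E[(\widetilde R-1)^2/\widetilde R]\ge0$. By
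Theorem~\ref{thm:main}, $p^2\lambda_1(S)\Rightarrow\Lambda_1$ is equivalent
to $\sigma_p\to1$. Isotropy also gives
\begin{equation}\label{eq:RR}
 \E|\widetilde R-R|\le p^{-1}\|T^{-1}-I\|_{\rm tr}.
\end{equation}
If $\sigma_p\to1$, then $\widetilde R\to1$ in $L^1$ by Cauchy--Schwarz.
By \eqref{eq:tyler},
$p^{-1}\|T-I\|_{\rm tr}\le\E[(R/\widetilde R)|1-\widetilde R|]\to0$.
Now \eqref{eq:RR} gives $R\to1$.

Conversely, let $R\to1$ in probability, and hence in $L^1$. The bounded
variable $Z=\widetilde R/R=p/(y^{\mathsf T}Ty)$ satisfies $\E[ZR]=1$, so
$\E Z\to1$. Let $m_y$ be the spectral measure of $T$ in $y/\sqrt p$. Strong
convexity of $1/t$ on the spectrum, \eqref{eq:dirichlet} and
\eqref{eq:gap} give
\[
 1-\E Z=\E\Big[\int t^{-1}\dd m_y-\Big(\int t\dd m_y\Big)^{-1}\Big]
 \ge c\,\E\Var(m_y)\ge c\gamma\Var(\ESD(T)).
\]
Since $\Tr T^{-1}=p$, it follows that $\ESD(T)\Rightarrow\delta_1$.
Then \eqref{eq:RR} gives $\widetilde R\to1$, and so $\sigma_p\to1$.\qed

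\section{The non-Hermitian spectrum at the origin}\label{sec:origin}

We prove Theorem~\ref{thm:origin}. Take $a=0$ and put
$B=(\sqrt{\sigma_p}X)^{-1}$, with $B=0$ if $X$ is singular. The columns of
$B$ are $q_j=(\zeta_j/\sigma_p)^{1/2}\xi_j$. The eigenvalues in question
are the zeros of $\det(I-zB)$.

Let $\Pi$ be an independent uniform signed permutation matrix. Symmetry and
exchangeability give $B\overset d=B\Pi$. Write the singular value
decomposition as $B=\sqrt p\sum_it_il_ir_i^{\mathsf T}$, with
$t_1\ge t_2\ge\cdots$, and let $B_m$ be the sum of the first $m$ terms.
Theorem~\ref{thm:main} gives $(t_i^2)\Rightarrow(1/\Lambda_i)$.

\emph{Step 1: tails and delocalization.} By \eqref{eq:split}, the columns
of $B$ lie in $T^{-1/2}V_K$ up to errors whose squared norms sum to at most
$C\sum_{j>K}\zeta_j|w_j^{(K)}|^2$. By \eqref{eq:dual4} and Cauchy--Schwarz,
this sum has expectation at most $Cp/K$ on $\cA_K$. Hence
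\begin{equation}\label{eq:tail}
 \lim_{K\to\infty}\limsup_p\Pp\Big(\sum_{i>K}t_i^2>\eps\Big)=0
 \qquad(\eps>0).
\end{equation}
The same estimate shows that each fixed $l_i$ is close to $T^{-1/2}V_K$
for large $K$. Lemma~\ref{lem:clt}(b) then gives $|l_i|_\infty\to0$ in
probability. Also $p\,r_i(j)^2\le|q_j|^2/t_i^2$, so \eqref{eq:UI} shows
that $\sum_jr_i(j)^2\1_{\{p\,r_i(j)^2>D\}}\to0$ in probability, as
$p\to\infty$ and then $D\to\infty$.

\emph{Step 2: finite rank.} We have
\[
 \det(I-zB_m\Pi)=\det\big(I_m-z\diag(t_1,\dots,t_m)\Gamma\big),\qquad
 \Gamma_{ij}=\sqrt p\,r_i^{\mathsf T}\Pi l_j.
\]
Condition on $B$. Replace $r_i$ by the vector $\tilde r_i$ obtained by
deleting the coordinates with $p\,r_i(n)^2>D$. This changes $\Gamma_{ij}$
by $|r_i-\tilde r_i|$ in $L^2$.

Given the permutation $\pi$ underlying $\Pi$, the truncated entry is a sum
of independent symmetric terms of size at most $\sqrt D|l_j|_\infty$. The
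conditional covariances are
\[
 \sum_np\,\tilde r_i(\pi n)\tilde r_{i'}(\pi n)\,l_j(n)l_{j'}(n).
\]
Over $\pi$, such a sum has mean $\ip{\tilde r_i}{\tilde r_{i'}}\delta_{jj'}$
and variance at most $2D^2|l_j|_\infty^2$. Apply Lindeberg's theorem and
let $D\to\infty$. It follows that $\Gamma$ converges to a standard Gaussian
matrix independent of $(\Lambda_i)$. So $\det(I-zB_m\Pi)$ has a limit in
law that does not depend on $x$.

\emph{Step 3: the remainder.} The coefficient of $(-z)^k$ in
$\det(I-zB\Pi)$ is the sum of the principal $k\times k$ minors. Distinct
minors are orthogonal because of the signs, and $\pi$ maps each $k$-set to
a uniform $k$-set. Let $\mathsf e_k$ be the $k$th elementary symmetric
polynomial. By the Cauchy--Binet formula, the difference of the $k$th
coefficients for $B$ and $B_m$ has conditional second moment
\begin{equation}\label{eq:coeff}
 p^k\binom pk^{-1}\big(\mathsf e_k(t_1^2,t_2^2,\dots)
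                      -\mathsf e_k(t_1^2,\dots,t_m^2)\big).
\end{equation}
For fixed $k$ this is small for large $m$, by \eqref{eq:tail}.

To control large $k$, suppose $\sum_{i>K}t_i^2\le\eps$. For every
$\tau>0$,
\[
 \mathsf e_k(t_1^2,t_2^2,\dots)\le\tau^{-k}(1+\tau t_1^2)^Ke^{\tau\eps}.
\]
Take $\tau=k/\eps$ and use $p^k\binom pk^{-1}\le k^k$. Then
\eqref{eq:coeff} is at most $(e\eps)^k(1+kt_1^2/\eps)^K$. On any given disc,
these bounds sum the series once $\eps$ is small. Thus
$\det(I-zB\Pi)-\det(I-zB_m\Pi)\to0$ locally uniformly in probability, as
$p\to\infty$ and then $m\to\infty$.

The limit laws in Step~2 are therefore Cauchy in the Prokhorov metric on
entire functions. So $\det(I-zB)$ converges in law to a random entire
function that does not depend on $x$ and equals $1$ at the origin.
Hurwitz's theorem gives convergence of the zeros. Standard Gaussian rows
satisfy the hypotheses with $\sigma_p=p/(p-2)$, which identifies the
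limit.\qed

\section{Examples and counterexamples}\label{sec:examples}

\begin{remark}[moments of $x$ in place of $u$]\label{rem:condition}
Suppose $x$ itself satisfies the two bounds in (M), and
$p\,\Pp(R<c)\to0$ for some $c>0$. Conditioning on $\{R\ge c\}$ changes the
law of the sample by $o(1)$ in total variation. The conditioned vector
satisfies (M) and (R). For the lower bound in (M), use $\E R\le L^2$ and the
uniform integrability of $\ip x\theta^2$. The theorems then apply under
(S), with $\sigma_p$ computed for the conditioned law.
\end{remark}

\subsection{Models satisfying the subspace condition}

\begin{example}[arbitrary dependence with small noise]
Let $z$ be any vector with $\|\ip z\theta\|_r\le L$ for all unit $\theta$,
where $r>4$. Put $x=z+\eps g$, with $g$ an independent standard Gaussian
vector and $\eps>0$ fixed. The marginals of $x$ have bounded densities, $R$
is tight, and $\Pp(R<\eps^2/2)$ is exponentially small by Anderson's
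inequality. Remark~\ref{rem:condition} and Corollary~\ref{cor:main}(a)
apply. The same is true of $x=\Sigma^{1/2}g$, for any random matrix
$cI\le\Sigma\le CI$ independent of $g$. In both families (RQC) fails in
general.
\end{example}

\begin{example}[models with concentration]
Isotropic log-concave vectors have bounded marginal moments of every order.
They satisfy \eqref{eq:RQC} with $R\to1$ \cite{PP}, and
$\Pp(R<c)\le e^{-c\sqrt p}$ for a small constant $c$ \cite{Pa}. They are
thus covered by Remark~\ref{rem:condition} and
Corollary~\ref{cor:main}(b), with $\sigma_p\to1$. So is every vector of
$6$-wise independent uniform signs. For such a vector
$\E\ip x\theta^6\le15$ and $\Var(x^{\mathsf T}Ax)\le2\|A\|_F^2$.
\end{example}

\subsection{Models failing the hypotheses}

\begin{example}[two blocks]\label{ex:block}
Let $g_1,g_2\sim N(0,I_{p/2})$ be independent. With equal probabilities,
let $x$ be
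\[
 \sqrt2\,(g_1\cos\phi,\,g_2\sin\phi)\qquad\text{or}\qquad
 \sqrt2\,(g_1\sin\phi,\,g_2\cos\phi).
\]
This vector is isotropic, satisfies (M) and (R), and has $R\to1$. It fails
(RQC) for $0\le\phi<\pi/4$. For each fixed $\phi\in(0,\pi/4)$,
Corollary~\ref{cor:main} gives $p^2\lambda_1(S)\Rightarrow\Lambda_1$.

At $\phi=0$ this is the block model of \cite[Example~10.8]{Xie}, whose
global law is Marchenko--Pastur. Each block is a subspace with
$\Pp(x\in E)=\dim E/p$. The matrix $S$ is invertible only if both blocks
receive at least $p/2$ samples, which has probability $O(p^{-1/2})$.
So the margin in (S) cannot be dropped.
\end{example}

More generally, every failure of (S) is close to a singular model.

\begin{proposition}\label{prop:necessary}
If {\rm(S)} fails, then along a subsequence there are vectors $u'$ with
$\E|u-u'|^2=o(p)$ whose sample covariance is singular with probability
tending to one.
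\end{proposition}

\begin{proof}
Choose $\delta_p\to0$ and subspaces $E$ violating (S) with
$\delta=\delta_p$, for one fixed $\alpha$. Project $u$ onto $E$ on the
event $\{\dist(u,E)\le\delta_p\sqrt p\}$. On a further event of probability
at most $\delta_p+p^{-1/4}$, replace $u$ by a vector of length $\sqrt p$ in
$E$. This can be done so that $\Pp(u'\in E)\ge\dim E/p+p^{-1/4}$. With
probability tending to one, more than $\dim E+a$ samples then lie in $E$,
and the rank is less than $p$.
\end{proof}

\begin{example}[four moments do not suffice]
Let $p=2^m$. Let $x$ be the sign vector of a uniform word in the dual of
the extended double-error-correcting BCH code \cite{MS}. Its coordinates
are $5$-wise independent. So $R=1$, (RQC) and (S) hold, and (M) holds with
$r=4$. But $x$ takes only $p^2$ values up to sign. For $a=0$, two samples
agree up to sign with probability tending to $1-e^{-1/2}$, and then $S$ is
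singular. Thus six is the least order of independence that guarantees
Edelman's law for independent rows of uniform signs.
\end{example}

\section{Limits of the stability criterion}

Our theorems are qualitative, and they keep $N-p$ fixed. They do not reach
marginals with fewer moments, where independent entries provide additional
structure. Proposition~\ref{prop:necessary} shows that (S) is necessary for
a conclusion that survives small perturbations of the direction. We do not
claim that it is necessary for each individual sequence of laws.

\begin{question}
Suppose $|y|^2=p$, $\E yy^{\mathsf T}=I$, and $y$ satisfies (M). Suppose
\eqref{eq:gap} holds with a gap $\gamma_p\to0$. Does the Gaussian hard edge
persist for the sample covariance of $y$ whenever $\gamma_p\sqrt p\to\infty$?
\end{question}

The threshold is suggested by the imbalance of order $\sqrt p$ between the
two populations in Example~\ref{ex:block}. We have not proved it.

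\section{Relation to earlier results}\label{sec:related}

\emph{The hard edge.} The closest result is that of Tao and Vu \cite{TV},
who treat independent entries with many moments and obtain a polynomial
rate. Sampling the dual basis and projecting onto the normal space are
their ideas, and Section~\ref{sec:edge} follows that plan. Their two
probabilistic inputs use independence of coordinates. We replace these by
Theorem~\ref{thm:normal} and Lemma~\ref{lem:dual}. Sparse independent
entries are treated in \cite{CL}, and normal vectors for independent
subgaussian entries in \cite{NV}. For dependent coordinates, the published
results known to us bound the least singular value, as in
\cite{AGLPT,FLM} for log-concave vectors, or prove linear independence, as
in \cite{Luh} for Boolean tensors.

\emph{Quadratic-form conditions.} The condition (RQC), its characterization
by projections, and the question of what it implies locally come from
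\cite{Xie}. That paper is used here only as context. The local laws of
\cite{FMPW,MM} assume optimal concentration of quadratic forms and work
away from the origin. They give quantitative information that our results
do not.

\emph{Tyler's normalization.} The matrix $T$ and its existence criterion
are from robust statistics \cite{Ty,DT}. The same normalization is known as
Forster's radial isotropic position. Spectral gaps for the associated
scaling problem are studied in \cite{KLR,FM}. The proof of \eqref{eq:gap}
is a Cheeger-type threshold argument, in the spirit of \cite{FM}.

\emph{Random hyperplanes.} Klartag and Regev \cite{KR} combine the
spherical Radon transform with hypercontractivity to study uniformly random
equators. Lemma~\ref{lem:average} uses the same two ingredients for a
nonuniform normal. The second-moment calculation in Lemma~\ref{lem:clt} is
the usual proof that typical marginals are Gaussian, a principle due to
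Sudakov \cite{Su}. What is new here is the widening of the gap and the
propagation of relative bounds along the sample's own chain of subspaces.

\emph{Non-Hermitian statistics.} Proving convergence of a characteristic
polynomial from second moments of its coefficients goes back, in this
setting, to \cite{BCG}. Vianna \cite{Vi} uses a determinant field to obtain
Ginibre statistics at the origin for ratios of matrices with independent
entries. Theorem~\ref{thm:origin} allows dependent coordinates, but it
concerns the origin only and assumes sign symmetry.

\end{document}
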